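\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\oF}{\overline F}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Persistence with two-sided logarithmic tails]
{Persistence of autoregressive sequences with two-sided logarithmic tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_n=aX_{n-1}+\xi_n$, where $a\in(0,1)$ and the innovations are independent and identically distributed with $\pr(\pm\xi_1>x)\log_{1/a}x\to c_\pm$. For all $c_+>0$ and $c_-\ge0$ we find the exact tail asymptotics of the first passage time $T$ below a fixed level and prove a conditional functional limit theorem. The persistence exponent is the larger root of $\gamma^2+(c_++c_--1)\gamma=c_-$. This extends a theorem of Denisov, Hinrichs, Kolb and Wachtel on positive innovations with $0<c_+<1$. In their setting we show that their tail assumption is necessary, and we give a necessary and sufficient condition for the local asymptotics of $\pr(T=n)$. This condition is automatic precisely when $c_+>1/2$. We also treat regularly varying tails of $\log|\xi_1|$ at both ends of the range. In the positive recurrent case we show that the one-big-jump formula holds if and only if the law of $\log^+\xi_1$ is strong subexponential.
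\end{abstract}
\maketitle

\section{Introduction.}
Fix $a\in(0,1)$, put $A=1/a$, and take independent copies $\xi_1,\xi_2,\ldots$ of a real random variable $\xi$. We study the AR(1) sequence and its passage time
$$
X_n=aX_{n-1}+\xi_n,\qquad T=\inf\{n\ge1:X_n\le0\},
$$
with $X_0=x\ge0$. We always assume that $\pr(\xi>0)\pr(\xi<0)>0$. Other levels need no separate treatment, because $X_n-x_0$ is autoregressive with innovations $\xi_n-(1-a)x_0$. In particular, positive innovations and a level $x_0$ with $\pr(ax_0+\xi<x_0)>0$ correspond to the case in which $\xi$ is bounded below. (If this probability vanishes, a chain started above $x_0$ stays above it.)

Put $\log_A^+x=\log_A\max\{x,1\}$ and $\oF_\pm(y)=\pr(\pm\xi>A^y)$. Our main assumption, which is unaffected by shifts of $\xi$, is
\begin{equation}\label{eq:C}
\lim_{y\to\infty}y\oF_\pm(y)=c_\pm\in[0,\infty).
\end{equation}
We write $c=c_++c_-$. For non-negative innovations the chain is null recurrent if $0<c_+<1$ and transient if $c_+>1$, and both are possible if $c_+=1$; see Zeevi and Glynn~\cite{ZG} and Zerner~\cite{Zer}. A functional limit theorem for $n^{-1}\log|X_{[nt]}|$ is due to Buraczewski and Iksanov~\cite{BI}.

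Most work on the tail of $T$ assumes a finite power moment of $\xi$, and the decay is then exponential; see \cite{AMZ,HKW,VW}. Logarithmic tails were studied by Denisov, Hinrichs, Kolb and Wachtel~\cite{DHKW}. For positive innovations with $0<c_+<1$ they constructed a harmonic function, found the exact asymptotics of $\pr_x(T>n)$, whose exponent is $1-c_+$, and proved a conditional limit theorem. They also treated the positive recurrent case under subexponentiality and an extra smoothness assumption. Their results do not cover the critical case $c_+=1$, null recurrent chains with $c_+=0$, innovations with a heavy left tail, or the local probabilities $\pr_x(T=n)$. We address all four.

Our starting point is a factorisation of Sparre Andersen type. For $x=0$ it was found by Alsmeyer, Bostan, Raschel and Simon~\cite{ABRS} for symmetric continuous innovations, and extended to all continuous innovations by Donnart and Simon~\cite{DS}. We use a version with an arbitrary starting point. It converts an \emph{unconditioned} limit theorem into exact persistence asymptotics.

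Assume \eqref{eq:C} with $c_+>0$. Let $\gamma\in[0,1)$ and $-\delta\le0$ be the roots of $\lambda^2+(c-1)\lambda=c_-$, and define
$$
\gamma=\frac{1-c+\sqrt{(1-c)^2+4c_-}}2,\quad \delta=\gamma+c-1,\quad
\varkappa=\frac{\Gamma(1+\delta)}{\Gamma(1-\gamma)\Gamma(1+\gamma+\delta)}.
$$
Thus $\gamma=0$ exactly when $c_-=0$ and $c_+\ge1$, and then $\varkappa=1$.

The scaling limit is built from independent Poisson point processes $N_\pm$ on $(0,\infty)^2$ with intensities $c_\pm\,ds\,y^{-2}dy$. For $z\ge0$ put
$$
Z_t=\max\bigl\{z-t,\ \sup\{y-(t-s):(s,y)\in N_+,\ s\le t\}\bigr\}.
$$
For $z>0$ let $\zeta$ be the first time $t$ at which $Z_{t-}=0$ or $N_-$ has a point $(t,y)$ with $y>Z_t$. We write $\pr_z$ also for the law of this system. Let $B_{p,q}$ denote a beta variable, with $B_{1,0}=1$.

\begin{theorem}\label{thm:Z}
Let $c_+>0$ and $z>0$. If $\gamma=0$ then $\zeta=\infty$ a.s. If $\gamma>0$ then $\zeta$ has under $\pr_z$ the law of $zB_{1,\delta}/B_{\gamma,1-\gamma}$, with independent beta variables. In both cases $\pr_1(\zeta>t)\sim\varkappa t^{-\gamma}$ as $t\to\infty$.
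\end{theorem}

For $c_-=0$ this law appears in \cite{DHKW}. In general $\zeta$ is an exponential functional of a killed L\'evy process with exponential jumps, and we compute it by the Mellin transform method known for such functionals, see Kuznetsov~\cite{Kuz}.

Let $W_0=0$ and $W_n=\sum_{k=1}^nA^k\xi_k$, so that $A^nX_n=x+W_n$. Define $V(0)=1$ and, for $x>0$,
$$
u_n=\pr\Bigl(W_n=\min_{j\le n}W_j\Bigr),\qquad
V(x)=\sum_{n=0}^\infty\pr\Bigl(W_n=\min_{j\le n}W_j>-x\Bigr).
$$
We shall see that $V$ is always finite. Put $Z^{(n)}_t=n^{-1}\log_A^+X_{[nt]}$. The following is our main result.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:C} with any $c_+>0$ and $c_-\ge0$.
\begin{itemize}
\item[(i)] $V(x)=\e_x[V(X_1);T>1]$ for $x\ge0$, and $y\mapsto V(A^y)$ is regularly varying of index $\gamma$.
\item[(ii)] There is $C$ such that, for all $x\ge0$ and $n\ge1$,
$$
\frac1C\frac{V(x\wedge A^n)}{V(A^n)}\le\pr_x(T>n)\le C\frac{V(x\wedge A^n)}{V(A^n)}.
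$$
\item[(iii)] For any $\eps_n\to0$, uniformly in $0\le x\le A^{\eps_nn}$,
$$
\pr_x(T>n)\sim\varkappa\frac{V(x)}{V(A^n)},\qquad n\to\infty.
$$
\item[(iv)] For fixed $x\ge0$ the laws $\pr_x(Z^{(n)}\in\cdot\,|\,T>n)$ converge weakly on $D[0,1]$, in the $J_1$-topology, to a law $\mathbf Q$ that depends only on $c_\pm$. Its marginal at time $1$ has distribution function $(y/(1+y))^{1+\delta}$. If $\gamma=0$ then $\mathbf Q$ is the law of $Z$ started at $0$.
\end{itemize}
\end{theorem}

The main theorem of \cite{DHKW} concerns innovations bounded below with $0<c_+<1$, where $\gamma=1-c_+$ and $\delta=0$. For equal tails, $c_+=c_-$, the exponent is $\gamma=\frac12(1-c+\sqrt{1+c^2})$. As $c$ grows, it decreases from $1$ to the value $1/2$ familiar from symmetric random walks.

For innovations bounded below, $V$ has explicit asymptotics and there is a converse. Set
$$
\pi_n=\prod_{k=0}^{n-1}\pr(\xi\le A^k),\qquad \Pi_n=\sum_{m=0}^n\pi_m .
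$$

\begin{theorem}\label{thm:below}
Let $\xi$ be bounded below, with an arbitrary right tail, and fix $x\ge0$.
\begin{itemize}
\item[(i)] $u_n\sim K\pi_n$ for some $K\in(0,\infty)$, and $\e_x[T\wedge n]\asymp n/\Pi_n$. If $\Pi_n\to\infty$ then $V(A^n)\sim K\Pi_n$.
\item[(ii)] For $\gamma\in(0,1)$, the sequence $\pr_x(T>n)$ is regularly varying of index $-\gamma$ if and only if $y\oF_+(y)\to1-\gamma$.
\item[(iii)] The sequence $\pr_x(T>n)$ is slowly varying if and only if $n\pi_n=o(\Pi_n)$. In that case $\pr_x(T>n)\sim V(x)/V(A^n)$.
\end{itemize}
\end{theorem}

Under \eqref{eq:C}, $\pi_n$ is asymptotically proportional to $\exp\{-\int_0^n\oF_+(y)dy\}$, so (i) recovers the normalisation of \cite{DHKW}. For a critical example take $\oF_+(y)=1/y+b/(y\log y)$ for large $y$. Then $\pr_x(T>n)$ is asymptotically proportional to $V(x)(\log n)^{b-1}$ if $b<1$, and to $V(x)/\log\log n$ if $b=1$.

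Next we consider local probabilities. Put $q_k=\oF_+(k)-\oF_+(k+1)$.

\begin{theorem}\label{thm:local}
Assume \eqref{eq:C} with $c_+>0$.
\begin{itemize}
\item[(i)] If $\gamma=0$ then $\pr_x(T=n)\sim V(x)u_n/V(A^n)^2$ for all $x\ge0$.
\item[(ii)] If $0<\gamma<1/2$, or if $\gamma\ge1/2$ and $q_k=O(k^{-2})$, then
\begin{equation}\label{eq:local}
\pr_x(T=n)\sim\frac\gamma n\,\pr_x(T>n)\quad\text{for all }x\ge0.
\end{equation}
\item[(iii)] If $\xi$ is bounded below and $0<c_+<1$, then \eqref{eq:local} is equivalent to
\begin{equation}\label{eq:L}
\lim_{\eps\to0}\limsup_{n\to\infty}\Lambda_\eps(n)=0,\quad\text{where}\quad
\Lambda_\eps(n)=\Pi_n^2\sum_{1\le j\le\eps n}\frac{j\,q_{n-j}}{\Pi_j^2}.
\end{equation}
For each $c_+\in(0,1/2]$ there are such innovations for which \eqref{eq:L} fails.
\end{itemize}
\end{theorem}

The threshold $1/2$ and the form of \eqref{eq:L} parallel the strong renewal theorem of Garsia and Lamperti~\cite{GL} and Caravenna and Doney~\cite{CD}. Part (i) is a reverse renewal theorem in the sense of Alexander and Berger~\cite{AB}.

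The next result describes the two ends of the range.

\begin{theorem}\label{thm:ends}
(a) Assume \eqref{eq:C} with $c_+=0$, and let $\oF_+$ be regularly varying of index $-\alpha\le-1$. Then, for all $x\ge0$,
$$
\pr_x(T>n)\sim\frac{\Gamma(1+\alpha)\Gamma(1+c_-)}{\Gamma(1+\alpha+c_-)}\,\e_x[T\wedge n]\,\oF_+(n).
$$
(b) Let $\oF=\oF_++\oF_-$ be regularly varying of negative index, with $y\oF(y)\to\infty$ and $\oF_+(y)/\oF(y)\to p\in(0,1]$. Then $\pr_0(T>n)$ is regularly varying of index $p-1$, and $\pr_x(T>n)\sim V(x)\pr_0(T>n)$ for all $x\ge0$.
\end{theorem}

Finally, consider the positive recurrent case. Following Kl\"uppelberg~\cite{Kl}, we write $F_+\in\mathcal S^*$ if $\oF_+$ is positive, integrable on $(0,\infty)$, and
$$
\int_0^y\oF_+(y-t)\oF_+(t)\,dt\sim2\oF_+(y)\int_0^\infty\oF_+(t)\,dt,\qquad y\to\infty.
$$
Such a tail is long, that is, $\oF_+(y+1)\sim\oF_+(y)$; see \cite{Kl}.

\begin{theorem}\label{thm:sub}
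Let $\e\log_A^+|\xi|<\infty$ and let $\xi$ be unbounded above. Then $\e_xT<\infty$, and the relation $\pr_x(T>n)\sim\e_x[T]\,\oF_+(n)$ holds for all $x\ge0$ if and only if $F_+\in\mathcal S^*$.
\end{theorem}

In \cite{DHKW} sufficiency was proved for positive innovations under the additional assumption $\oF_+(y-\log y)\sim\oF_+(y)$.

Two questions remain for innovations unbounded below. We determine the slowly varying factor in Theorem~\ref{thm:main} through $V$, and not by a closed formula in $\oF_\pm$. For $\gamma\ge1/2$ we have only a sufficient condition for \eqref{eq:local}.

Section~\ref{sec:Z} deals with the limiting process. Section~\ref{sec:V} contains the factorisation, the harmonic function and the basic bounds. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorems~\ref{thm:below}--\ref{thm:sub} in Sections~\ref{sec:below}--\ref{sec:sub}.

\section{Lifetime of the limiting process: proof of Theorem~\ref{thm:Z}.}\label{sec:Z}
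Consider the first point of $N_+\cup N_-$ above the line $y=z-s$. There is no such point before time $t<z$ with probability
$$
\exp\Bigl\{-c\int_0^t\frac{ds}{z-s}\Bigr\}=(1-t/z)^c.
$$
It therefore appears at time $z(1-\theta)$, where $\pr(\theta\le u)=u^c$ on $[0,1]$. If it belongs to $N_-$, this time is $\zeta$ and we put $\omega=0$. Otherwise we write its height as $z\theta\omega$, and $Z$ starts afresh from there. The variable $\omega$ is independent of $\theta$, with $\pr(\omega=0)=c_-/c$ and $\pr(\omega>y)=c_+/(cy)$ for $y\ge1$. Jumps can accumulate at a finite time $t$ only if $Z_{t-}=0$. Hence $\zeta=zI$, where
$$
I=\sum_{k=1}^\infty(1-\theta_k)\prod_{j<k}\theta_j\omega_j
$$
and the $(\theta_j,\omega_j)$ are independent copies of $(\theta,\omega)$.

If $\gamma=0$ then $\e\log(\theta\omega)=1-1/c\ge0$. The products then exceed $1$ infinitely often, and $I=\infty$ a.s.

Let $\gamma>0$. For $0<\lambda<\gamma$ we have
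$$
\e(\theta\omega)^\lambda=\frac{c_+}{(c+\lambda)(1-\lambda)}<1,
$$
because $(c+\lambda)(1-\lambda)-c_+=(\gamma-\lambda)(\lambda+\delta)$. By subadditivity $\e I^\lambda<\infty$. Since also $I\ge1-\theta_1$, the function $m(\lambda)=\e I^\lambda$ is analytic for $-1<\Re\lambda<\gamma$.

Write $I=1+\theta(J-1)$, where $J=\omega I'$ and $I'$ is a copy of $I$ independent of $(\theta,\omega)$. Integrating the derivative of $u\mapsto u^c(1+u(J-1))^\lambda$ over $[0,1]$ and taking expectations gives
$$
c\,\e J^\lambda=(c+\lambda)m(\lambda)-\lambda m(\lambda-1),\qquad 0<\Re\lambda<\gamma.
$$
The left side equals $c_+m(\lambda)/(1-\lambda)$, so
$$
(\gamma-\lambda)(\lambda+\delta)m(\lambda)=\lambda(1-\lambda)m(\lambda-1).
$$
The same equation is satisfied by
\begin{equation}\label{eq:mellin}
m_0(\lambda)=\e\Bigl(\frac{B_{1,\delta}}{B_{\gamma,1-\gamma}}\Bigr)^\lambda
=\frac{\Gamma(1+\lambda)\Gamma(1+\delta)}{\Gamma(1+\delta+\lambda)}\cdot\frac{\Gamma(\gamma-\lambda)}{\Gamma(\gamma)\Gamma(1-\lambda)}.
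\end{equation}
This function has no zeros in the strip $-1<\Re\lambda<\gamma$. By Stirling's formula $1/m_0$ grows at most polynomially in closed substrips. Thus $m/m_0$ extends to an entire $1$-periodic function of polynomial growth, which must be the constant $1$. Finally,
$$
\pr(I>t)=\pr(B_{\gamma,1-\gamma}<B_{1,\delta}/t)\sim\frac{t^{-\gamma}\,\e B_{1,\delta}^\gamma}{\Gamma(1+\gamma)\Gamma(1-\gamma)}=\varkappa t^{-\gamma}.
$$

\section{Factorisation and construction of the harmonic function}\label{sec:V}
Non-integer indices are rounded down, and $C$ denotes positive constants that may change from line to line. We write $\widehat b(s)=\sum_nb_ns^n$.

We use Karamata's Tauberian theorem in the following form \cite[Corollary 1.7.3]{BGT}. For $b_n\ge0$ and $\beta\ge0$, the sums $\sum_{k\le n}b_k$ are regularly varying of index $\beta$ if and only if $t\mapsto\widehat b(1-1/t)$ is. In that case $\widehat b(1-1/n)\sim\Gamma(1+\beta)\sum_{k\le n}b_k$. If $b_n$ is monotone and $\beta>0$, this is also equivalent to regular variation of $b_n$ with index $\beta-1$, and then $nb_n\sim\beta\sum_{k\le n}b_k$.

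\subsection{The dual sequence}
Define
$$
S_n=\sum_{j=1}^na^{j-1}\xi_j,\qquad \sigma=\inf\{n\ge1:S_n>0\},\qquad Y_n=-A^nS_n.
$$
Then $Y_{n+1}=A(Y_n-\xi_{n+1})$. On $\{\sigma>n\}$ put $L_n=\log_AY_n=n+\log_A|S_n|$, which may be $-\infty$. Reversing the order of $\xi_1,\ldots,\xi_m$ turns $W_m-W_{m-k}$ into $A^mS_k$. Hence $u_m=\pr(\sigma>m)$ and $V(x)=\sum_mv_m(x)$, where
$$
v_m(x)=\pr\Bigl(W_m=\min_{j\le m}W_j>-x\Bigr)=\pr(\sigma>m,\,Y_m<x),\qquad x>0,
$$
and $v_m(0)=\mathbf 1\{m=0\}$. We also write
$$
h_n=\pr_0(T>n),\quad H_n=\sum_{m<n}h_m,\quad U_n=\sum_{m\le n}u_m,\quad d_n=\pr(\sigma=n).
$$
Since $\sigma=n+1$ means that $\sigma>n$ and $\xi_{n+1}>Y_n$,
\begin{equation}\label{eq:d}
d_{n+1}=u_n-u_{n+1}=\e[\oF_+(L_n);\sigma>n].
\end{equation}

The second identity in the next lemma is, for continuous innovations, the factorisation of \cite{ABRS,DS}. We use the classical decomposition at the minimum.

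\begin{lemma}\label{lem:fact}
For all $n\ge0$ and $x\ge0$,
\begin{equation}\label{eq:fact}
\pr_x(T>n)=\sum_{m=0}^nv_m(x)h_{n-m},\qquad \sum_{m=0}^nu_mh_{n-m}=1.
\end{equation}
\end{lemma}
\begin{proof}
Let $\tau_n$ be the last index at which $W_0,\ldots,W_n$ attains its minimum. The event $\{\tau_n=m\}$ is the intersection of $\{W_m=\min_{j\le m}W_j\}$ and $\{a^m(W_j-W_m)>0,\ m<j\le n\}$. The latter is independent of $\xi_1,\ldots,\xi_m$ and has probability $h_{n-m}$. Thus $\pr(\tau_n=m)=u_mh_{n-m}$, which gives the second identity. For $x>0$ the first follows in the same way from $\{T>n\}=\{W_{\tau_n}>-x\}$. For $x=0$ it is trivial.
\end{proof}

In particular,
\begin{equation}\label{eq:gf}
\widehat h(s)=\frac1{(1-s)\widehat u(s)}=\frac1{1-\widehat d(s)},\qquad nu_nh_n\le U_nh_n\le1.
\end{equation}

\begin{lemma}\label{lem:anti}
There are $C,\rho>0$ such that $\pr(|S_n|\le a^k)\le Ce^{-\rho k}$ for all $n$ and all real $k\in[0,n]$.
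\end{lemma}
\begin{proof}
Choose disjoint compact intervals $J_0,J_1$, each of probability at least $p/2>0$ under the law of $\xi$. We can generate the innovations independently as follows. With probability $p$ the index $j$ is \emph{active}, and then a fair coin selects $\xi_j$ from two random values, one in $J_0$ and one in $J_1$. The distance between these values lies in a fixed interval $[b_1,b_2]$ with $b_1>0$.

Choose an integer $l$ with $b_2a^l/(1-a^l)\le b_1/2$. Consider the multiples $j\le k$ of $l$ with $a^{j-1}b_1/2>2a^k$. There are at least $k/l-C$ of them. Condition on everything except the coins at the active indices among these. Two outcomes of the coins that first differ at $j$ give values of $S_n$ at distance at least $a^{j-1}b_1/2>2a^k$. So at most one outcome gives $|S_n|\le a^k$. Averaging over the set of active indices, we get the bound $(1-p/2)^{k/l-C}$.
\end{proof}

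As a consequence,
\begin{equation}\label{eq:vm}
v_m(A^y)\le\pr(\sigma>m,\,L_m\le y)\le Ce^{-\rho(m-y)},\qquad 0\le y\le m.
\end{equation}

\subsection{The harmonic function and bounds for the tail of $T$}
The next lemma needs no assumption on the tails.

\begin{lemma}\label{lem:V}
(a) The function $V$ is finite and non-decreasing, and $V\ge1$. Moreover, $\e_xT=V(x)\e_0T$ and
$$
V(x)=\e_x[V(X_1);T>1]+1/\e_0T.
$$
(b) If $0\le k\le n$ and $0\le x\le A^{k/2}$, then $\sum_{m>k}v_m(x)\le Ce^{-\rho k/2}$ and
\begin{equation}\label{eq:sand}
h_n\bigl(V(x)-Ce^{-\rho k/2}\bigr)\le\pr_x(T>n)\le h_{n-k}V(x)+Ce^{-\rho k/2}.
\end{equation}
(c) If $b_n\ge0$ is eventually positive and $b_{n+1}\sim b_n$, then $\sum_{m\le n}v_m(x)b_{n-m}\sim V(x)b_n$.
\end{lemma}
\begin{proof}
Finiteness of $V$ and the first claim in (b) follow from \eqref{eq:vm}. Splitting the first sum in \eqref{eq:fact} at $m=k$ gives \eqref{eq:sand}. Part (c) follows by dominated convergence, since $b_{n-m}/b_n\le Ce^{\rho m/2}$ for large $n$.

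Put $V_s(x)=\sum_mv_m(x)s^m$. By \eqref{eq:fact},
\begin{equation}\label{eq:gfx}
\sum_{n=0}^\infty\pr_x(T>n)s^n=V_s(x)\widehat h(s).
\end{equation}
The Markov property now gives $V_s(x)=1/\widehat h(s)+s\,\e_x[V_s(X_1);T>1]$. Let $s\uparrow1$ here and in \eqref{eq:gfx} to obtain (a).
\end{proof}

\begin{lemma}\label{lem:u}
We always have $n^{-1}\log u_n\to0$. Under \eqref{eq:C}, $\limsup nd_{n+1}/u_n\le c_+$. Consequently, for every $\beta>c_+$,
\begin{equation}\label{eq:doubling}
u_m\le C(n/m)^\beta u_n,\qquad 1\le m\le n.
\end{equation}
\end{lemma}
\begin{proof}
Choose $\eps>0$ with $\pr(\xi\le-\eps)>0$, and $\eps'>0$ with $\eps'\sum_{j\ge2}a^{j-1}A^{j/2}\le\eps$. Then
$$
u_n\ge\pr(\xi\le-\eps)\prod_{j=2}^n\pr(\xi\le\eps'A^{j/2}).
$$
The factors are positive and tend to $1$, which proves the first claim. By \eqref{eq:d} and \eqref{eq:vm}, for every $\eta\in(0,1)$,
$$
d_{n+1}\le u_n\oF_+((1-\eta)n)+Ce^{-\rho\eta n}.
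$$
This gives the second claim. It follows that $n^\beta u_n$ is eventually increasing, whence \eqref{eq:doubling}.
\end{proof}

We shall also need an elementary fact.

\begin{lemma}\label{lem:boot}
Let $\eps\in(0,1)$, and let $b_n>0$ satisfy $\max_{\eps n\le j\le n}b_j\le Cb_n$. Let $y_n\ge0$ and $M_n=\max_{\eps n\le j\le n}y_j$. If $y_n\le Cb_n+o(M_n)$, then $M_n=O(b_n)$.
\end{lemma}
\begin{proof}
Put $K_n=\max_{1\le j\le n}y_j/b_j$. For large $n$ we have $y_n/b_n\le C+K_n/2$, hence $K_n\le\max\{K_{n-1},2C\}$.
\end{proof}

\section{Asymptotic relations: proof of Theorem~\ref{thm:main}.}\label{sec:main}
In this section \eqref{eq:C} holds with $c_+>0$.

\subsection{Convergence without conditioning}
The argument below follows the point process approach of \cite{BI}, with signs and killing added.

\begin{lemma}\label{lem:conv}
Let $z_n\to z>0$ and $t>0$, and let $\Phi$ be bounded and continuous on $D[0,t]$. Then
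$$
\e_{A^{nz_n}}[\Phi(Z^{(n)});T>nt]\to\e_z[\Phi(Z);\zeta>t].
$$
\end{lemma}
\begin{proof}
The points $(k/n,\,n^{-1}\log_A^+|\xi_k|)$, separated according to the sign of $\xi_k$, converge in law to $(N_+,N_-)$, vaguely on $[0,\infty)\times(0,\infty]$; see \cite[Proposition 3.21]{Res}. By the Skorokhod representation we may assume that this holds almost surely, with a separate copy of the innovations for each $n$. Almost surely the limiting points $(s,y)$ have distinct values of $s$, none equal to $t$, and distinct values of $s+y$, none equal to $z$.

Fix such a realisation. Let $r$ and $\eps>0$ be such that $\inf_{s\le r}Z_s>2\eps$ and no point has time $r$ or height $\eps$. For $k\le nr$ consider
$$
A^kX_k=A^{nz_n}+\sum_{j\le k}A^j\xi_j.
$$
The terms with $|\xi_j|\le A^{\eps n}$ contribute at most $CA^{k+\eps n}$ in modulus. For large $n$ the largest positive term exceeds $A^{k+3\eps n/2}$. The number of terms with $|\xi_j|>A^{\eps n}$ is bounded, and the logarithms of their moduli, divided by $n$, converge to the distinct numbers $s+y$. Hence, uniformly in $k\le nr$, the sum equals $1+o(1)$ times its term of largest modulus.

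If $r<\zeta$, that term is positive for all $k\le nr$. Then $T>nr$ for large $n$, and $Z^{(n)}\to Z$ in $D[0,r]$. It therefore remains to prove that
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}\pr_{A^{nz_n}}(T>nt)\le\pr_z(\zeta>t).
\end{equation}
This is trivial if $\gamma=0$. If $c_->0$, then $\zeta$ is a.s. the time of a point of $N_-$, and $Z_{\zeta-}>0$. Taking $r$ slightly larger than $\zeta$, we see that $T/n\to\zeta$, and \eqref{eq:limsup} follows.

Suppose finally that $c_-=0$ and $c_+<1$, so that $Z_{\zeta-}=0$. Let $0<4\eps<\eta<t$. On $\{\zeta<t-\eta\}$ the chain falls below $A^{\eps n}$ before time $n(t-\eta)$, for all large $n$. By the strong Markov property and monotonicity in the starting point, the left side of \eqref{eq:limsup} is at most
$$
\pr_z(\zeta\ge t-\eta)+\limsup_{n\to\infty}\pr_{A^{\eps n}}(T>\eta n).
$$
Fix $\beta\in(c_+,1)$. By \eqref{eq:doubling}, $U_k\le Ck^{1-\beta}n^\beta u_n\le C(k/n)^{1-\beta}U_n$ for $1\le k\le n$. Lemma~\ref{lem:V}(b) and \eqref{eq:gf} then give
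$$
\pr_{A^{\eps n}}(T>\eta n)\le\frac{U_{2\eps n}}{U_{\eta n/2}}+o(1)\le C(\eps/\eta)^{1-\beta}+o(1).
$$
Let $\eps\to0$ and then $\eta\to0$. Since $\zeta$ has a continuous law, we obtain \eqref{eq:limsup}.
\end{proof}

\subsection{Proof of (i)--(iii)}
Put $g(\lambda)=\pr_1(\zeta>\lambda)$. By Lemma~\ref{lem:conv}, monotonicity and continuity of $g$, we have $\pr_{A^k}(T>\lambda k+O(1))\to g(\lambda)$ as $k\to\infty$ through the reals. Apply \eqref{eq:sand} with $x=A^k$ and with $2k$ in place of $k$. For $\lambda>2$ this yields
\begin{equation}\label{eq:key}
g(\lambda+2)\le\liminf_{k\to\infty}h_{\lambda k}V(A^k)\le\limsup_{k\to\infty}h_{\lambda k}V(A^k)\le g(\lambda).
\end{equation}
Fix $t>0$ and take $k=n/\lambda$. Using \eqref{eq:key} for $\lambda$ and for $t\lambda$, we see that all limit points of $h_{tn}/h_n$ lie between
$$
\frac{g(t\lambda+2)}{g(\lambda)}\qquad\text{and}\qquad\frac{g(t\lambda)}{g(\lambda+2)}.
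$$
By Theorem~\ref{thm:Z} both bounds tend to $t^{-\gamma}$ as $\lambda\to\infty$. So $h_n$ is regularly varying of index $-\gamma$. Now $h_k\sim\lambda^\gamma h_{\lambda k}$, and letting $\lambda\to\infty$ in \eqref{eq:key} once more gives
\begin{equation}\label{eq:hV}
h_kV(A^k)\to\varkappa.
\end{equation}
Thus $V(A^y)$ is regularly varying of index $\gamma$. Since $\gamma<1$, we have $\e_0T=\infty$, and (i) follows from Lemma~\ref{lem:V}(a).

For (iii), apply \eqref{eq:sand} with $k=\eps n$. The exponential terms are $o(h_n)$, while $V\ge1$ and $h_{n-k}/h_n\to(1-\eps)^{-\gamma}$. Let $\eps\to0$ and use \eqref{eq:hV}.

The same argument with $k=n/2$ proves (ii) for large $n$ and $x\le A^{n/4}$. For $x>A^{n/4}$, and also for bounded $n$, both $\pr_x(T>n)$ and $V(x\wedge A^n)/V(A^n)$ lie between a positive constant and $1$, by monotonicity.

\subsection{Proof of (iv)}
Suppose $x\le A^y$. At the first time $k$ with $X_k>A^y$ we must have $\xi_k>(1-a)A^y$. Hence, much as in \cite{DHKW},
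$$
\pr_x\Bigl(\max_{k\le m}X_k>A^y,\ T>m\Bigr)\le\pr(\xi>(1-a)A^y)\,\e_x[T\wedge m].
$$
Together with (iii) this gives, for $\eps\in(0,1)$ and $\eta>0$,
\begin{equation}\label{eq:max}
\limsup_{n\to\infty}\pr_x\Bigl(\sup_{s\le\eps}Z^{(n)}_s>\eta\,\Big|\,T>n\Bigr)\le\frac{C\eps^{1-\gamma}}\eta.
\end{equation}

Let $\mu_n$ be the conditional law of $Z^{(n)}_1$ given $T>n$. We claim that $\mu_n\Rightarrow\mu$, where $\mu((0,y])=(y/(1+y))^{1+\delta}$.

Let first $\gamma>0$, and let $R$ have the law of a limit point of $\mu_n$ on $[0,\infty]$. The monotone functions $z\mapsto\pr_{A^{nz}}(T>tn)$ converge to the continuous function $\pr(zI>t)$, which increases from $0$ to $1$. The convergence is therefore uniform. By the Markov property at time $n$, with $I$ independent of $R$,
$$
\pr(RI>t)=\lim_{n\to\infty}\frac{\pr_x(T>(1+t)n)}{\pr_x(T>n)}=(1+t)^{-\gamma},\qquad t>0.
$$
So $0<R<\infty$ a.s., and $\e(RI)^\lambda=\Gamma(1+\lambda)\Gamma(\gamma-\lambda)/\Gamma(\gamma)$ for imaginary $\lambda$. Dividing by \eqref{eq:mellin}, we find
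$$
\e R^\lambda=\Gamma(1+\delta+\lambda)\Gamma(1-\lambda)/\Gamma(1+\delta).
$$
This is the Mellin transform of $\mu$.

Now let $\gamma=0$, so that $1+\delta=c_+$. Put $m=[\eps n]$ with $\eps<1/2$. Since $\pr_x(T>m)\sim\pr_x(T>n)$, we may condition on $T>m$ instead. By \eqref{eq:max}, $X_m\le A^{n/2}$ with conditional probability at least $1-C\eps+o(1)$. On that event $X_n$ differs by at most $1$ from the value at time $n$ of the chain restarted from $A^{n/2}$ at time $m$. The restarted chain is independent of $\{T>m\}$, and Lemma~\ref{lem:conv} applies to it. Since
$$
\pr_z(Z_t\le y)=(y/(y+t))^{c_+},\qquad z\le t,
$$
the claim follows on letting $\eps\to0$.

Fix $\eps\in(0,1)$. By the Markov property at time $[\eps n]$, the claim and Lemma~\ref{lem:conv}, the conditional law of $Z^{(n)}$ restricted to $[\eps,1]$ converges to
$$
\eps^{-\gamma}\int_0^\infty\mu(dz)\,\pr_{\eps z}\bigl((Z_{s-\eps})_{\eps\le s\le1}\in\cdot\,,\ \zeta>1-\eps\bigr).
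$$
With \eqref{eq:max} this gives tightness in $D[0,1]$ and determines the limit $\mathbf Q$. If $\gamma=0$, the displayed measure is the law of $Z$ on $[\eps,1]$ under $\pr_0$. This proves (iv).

\section{Proof of Theorem~\ref{thm:below}}\label{sec:below}
Let $\xi\ge-b$. Choose an integer $\ell\ge0$ such that $A^\ell\ge b/(1-a)$ and the intervals $J_0,J_1$ from Lemma~\ref{lem:anti} lie below $A^\ell$. Then $-S_k\le A^\ell$ for all $k$. Hence $\sigma>n$ forces $a^{k-1}\xi_k\le A^\ell$ for all $k\le n$.

Let $\widetilde\pr$ be the law under which the $\xi_k$ are independent and $\xi_k$ is distributed as $\xi$ conditioned on $\{a^{k-1}\xi\le A^\ell\}$. For every event $E\subset\{\sigma>n\}$ determined by $\xi_1,\ldots,\xi_n$,
\begin{equation}\label{eq:tilde}
\pr(E)=\frac{\pi_{n+\ell}}{\pi_\ell}\,\widetilde\pr(E).
\end{equation}
Summing a geometric series, we obtain
$$
\widetilde\e\sum_{k=1}^\infty a^{k-1}\xi_k^+\le\frac1{\pr(\xi<0)}\,\e\sum_{k=1}^\infty a^{k-1}\xi^+\mathbf 1\{a^{k-1}\xi\le A^\ell\}\le\frac{A^\ell}{(1-a)\pr(\xi<0)}.
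$$
So $S_n$ converges $\widetilde\pr$-a.s. Take $\eps_0>0$ with $\pr(\xi\le-2\eps_0)>0$. For large $k_0$, with positive $\widetilde\pr$-probability we have $\xi_1,\ldots,\xi_{k_0}\le-2\eps_0$ and $\sum_{k>k_0}a^{k-1}\xi_k^+\le\eps_0$. Thus
\begin{equation}\label{eq:pos}
\widetilde\pr(S_k\le-\eps_0\text{ for all }k\ge1)>0.
\end{equation}
Since $\pi_{n+\ell}\sim\pi_n$, it follows from \eqref{eq:tilde} that $u_n\sim K\pi_n$ with $K=\widetilde\pr(\sigma=\infty)/\pi_\ell>0$.

Next, $Y_m\le A^{m+\ell}$, so $v_m(A^n)=u_m$ for $m<n-\ell$. With \eqref{eq:vm} this gives $|V(A^n)-U_n|\le C$. If $U_n$ is bounded, then $V(A^n)$ and $U_n$ have the same limit by monotone convergence. So $V(A^n)\sim U_n$ in all cases. By \eqref{eq:gfx} and \eqref{eq:gf},
\begin{equation}\label{eq:abel}
\sum_{n=0}^\infty\pr_x(T>n)s^n\sim\frac{V(x)}{(1-s)\widehat u(s)},\qquad s\uparrow1.
\end{equation}
For any non-increasing sequence $b_n\ge0$ one has $\widehat b(1-1/n)\asymp\sum_{k<n}b_k$. Applying this on both sides of \eqref{eq:abel} completes the proof of (i).

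Let $\gamma\in(0,1)$. By \eqref{eq:abel} and the Tauberian theorem, $\pr_x(T>n)$ is regularly varying of index $-\gamma$ if and only if $u_n$, equivalently $\pi_n$, is regularly varying of index $\gamma-1$. This means that
$$
\sum_{n\le k<tn}\oF_+(k)\to(1-\gamma)\log t\quad\text{for every }t>1.
$$
The relation $y\oF_+(y)\to1-\gamma$ clearly implies this. Conversely, the sum lies between $(1+o(1))(t-1)n\oF_+(tn)$ and $(1+o(1))(t-1)n\oF_+(n)$. Letting $t\downarrow1$ proves (ii).

Similarly, $\pr_x(T>n)$ is slowly varying if and only if $U_n$ is, and then $\pr_x(T>n)\sim V(x)/U_n$. Slow variation of $U_n$ is equivalent to that of $\Pi_n$. Since $n\pi_{2n}\le\Pi_{2n}-\Pi_n\le n\pi_n$, it is equivalent to $n\pi_n=o(\Pi_n)$. This proves (iii).

\section{Local probabilities: proof of Theorem~\ref{thm:local}.}\label{sec:local}
Put $f_n=\pr_0(T=n)$. By \eqref{eq:fact}, $\pr_x(T=n)=\sum_{m\le n}v_m(x)f_{n-m}-v_n(x)$. The claimed asymptotics for $f_n$ imply $f_{n+1}\sim f_n$. By Lemma~\ref{lem:V}(c) and \eqref{eq:vm}, it is therefore enough to treat $x=0$.

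Let $r_{-1}=e_0=0$ and
$$
r_n=\sum_{j=0}^nh_jh_{n-j},\qquad e_n=nu_n-(n-1)u_{n-1}=u_{n-1}-nd_n.
$$
From $(n+1)h_n^2\le r_n\le2h_{n/2}H_{n+1}$ we get $r_n\asymp(n+1)h_n^2$. By \eqref{eq:gf}, $\widehat f=1-1/\widehat u$. Hence $\widehat f\,'=\widehat u'(1-s)^2\widehat h^2$, that is,
\begin{equation}\label{eq:nf}
nf_n=\sum_{j=0}^ne_{n-j}(r_j-r_{j-1}).
\end{equation}
Moreover,
$$
r_j-r_{j-1}=h_j-\sum_{i\le j}f_ih_{j-i}=h_j^2-w_j,\qquad w_j=\sum_{i,l\le j<i+l}f_if_l.
$$
In the last sum one of the two indices exceeds $j/2$. Therefore
\begin{equation}\label{eq:w}
0\le w_j\le2\max_{j/2<l\le j}f_l\cdot\sum_{i\le j}if_i,\qquad \sum_{i\le j}if_i=\sum_{i<j}(h_i-h_j).
\end{equation}

\subsection{The case $\gamma=0$}
Here $h_n$ is slowly varying, and so is $U_n$ by \eqref{eq:gf}. Lemma~\ref{lem:u} gives $|e_k|\le Cu_k$ and $u_{n/4}\le Cu_n$. Since $\sum_{k\le n}e_k=nu_n$, we get from \eqref{eq:nf}
$$
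|nf_n-nu_nh_n^2|\le C\sum_{j=0}^nu_{n-j}(h_j^2-h_n^2+w_j).
$$
We have $\sum_{j\le n}w_j=\sum_{j\le n}h_j^2-r_n\le\sum_{j\le n}(h_j^2-h_n^2)=o(nh_n^2)$. So the terms with $j\le n/2$ contribute $o(nu_nh_n^2)$.

Put $M_n=\max_{n/4\le i\le n}f_i$. For $j>n/2$ we have $h_j^2-h_n^2\le Ch_n(n-j)M_n$, and $w_j=o(nh_nM_n)$ by \eqref{eq:w}. Slow variation of $U_n$ implies $\sum_{k\le n}ku_k=o(nU_n)$. Since $U_nh_n\le1$, these terms contribute $o(nM_n)$. Thus
$$
f_n=(1+o(1))u_nh_n^2+o(M_n).
$$
Lemma~\ref{lem:boot} gives $f_n\sim u_nh_n^2$, and (i) follows from \eqref{eq:hV}.

\subsection{The case $\gamma>0$}
By \eqref{eq:gf} and the Tauberian theorem, $u_n$ is regularly varying of index $\gamma-1$, and $nu_nh_n$ has a positive limit. We first show that $d_n$ is almost decreasing. Define
\begin{gather*}
E_k=\{\sigma>k,\ L_k\ge k/2,\ |\xi_{k+1}|\le(1-a)Y_k\},\\
g_k=\e[\oF_+(L_k)-\oF_+(L_{k+1});E_k].
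\end{gather*}
On $E_k$ we have $\sigma>k+1$ and $L_k\le L_{k+1}\le L_k+2$, so $g_k\ge0$. By \eqref{eq:vm} and \eqref{eq:C}, $\pr(\{\sigma>k\}\setminus E_k)=O(u_k/k)$. Outside an event of exponentially small probability, the integrands in \eqref{eq:d} for $n=k$ and $n=k+1$ are $O(1/k)$. Hence
\begin{equation}\label{eq:dd}
d_{k+1}-d_{k+2}=g_k+O(u_k/k^2).
\end{equation}

In particular, $d_i\le d_k+C(t-1)u_k/k$ for $k\le i\le tk$ and $1<t<2$. Compare $d_k$ with the averages of $d_i$ over $[k,tk]$ and $[k/t,k]$, and let $t\downarrow1$. As in the monotone density theorem, this gives $d_k\sim(1-\gamma)u_k/k$. So $\tilde e_k=e_k-\gamma u_k$ satisfies
$$
\tilde e_k=o(u_k),\qquad \tilde e_k-\tilde e_{k-1}=kg_{k-2}+O(u_k/k).
$$
Since $\widehat u(1-s)\widehat h^2=\widehat h$, identity \eqref{eq:nf} becomes
$$
nf_n=\gamma h_n+\sum_{j=0}^n\tilde e_{n-j}(r_j-r_{j-1}).
$$

Fix $\eps\in(0,1/8)$, and put $m=[\eps n]$ and $M_n=\max_{\eps n/2\le i\le n}f_i$. For $j>m$, \eqref{eq:w} gives $|r_j-r_{j-1}|=O(h_n^2+nh_nM_n)$. Also $\sum_{k\le n}|\tilde e_k|=o(U_n)=o(1/h_n)$. So these terms contribute $o(h_n+nM_n)$. Summation by parts turns the terms with $j\le m$ into
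$$
\tilde e_{n-m-1}r_m+\sum_{j=0}^mr_j(\tilde e_{n-j}-\tilde e_{n-j-1}).
$$
The first summand is $o(h_n)$. For large $n$ we have $\sum_{j\le m}r_j\le H_{m+1}^2\le C\eps^{2-2\gamma}n^2h_n^2$. Altogether, with $C$ independent of $\eps$,
\begin{equation}\label{eq:G}
|nf_n-\gamma h_n-G_\eps(n)|\le C\eps^{2-2\gamma}h_n+o(h_n+nM_n),
\end{equation}
where
$$
G_\eps(n)=\sum_{0\le j\le\eps n}r_j(n-j)g_{n-j-2}\ge0.
$$
It follows that $nf_n\sim\gamma h_n$ if and only if
\begin{equation}\label{eq:G0}
\lim_{\eps\to0}\limsup_{n\to\infty}G_\eps(n)/h_n=0.
\end{equation}
Indeed, either statement implies $nM_n=O(h_n)$ for small $\eps$, the second by Lemma~\ref{lem:boot}. The last term in \eqref{eq:G} is then $o(h_n)$.

If $\gamma<1/2$, then $\max_{j\le\eps n}r_j\le C\eps^{1-2\gamma}nh_n^2$ for large $n$. By \eqref{eq:dd}, $\sum_{n/2\le k\le n}g_k=O(u_n/n)$. Hence $G_\eps(n)\le C\eps^{1-2\gamma}h_n$. If instead $q_k=O(k^{-2})$, then $g_k=O(u_k/k^2)$ and $G_\eps(n)\le C\eps^{2-2\gamma}h_n$. In both cases \eqref{eq:G0} holds, which proves (ii).

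\subsection{Innovations bounded below}
We show that \eqref{eq:G0} and \eqref{eq:L} are equivalent, using the notation of Section~\ref{sec:below}. Note that $nu_n\asymp\Pi_n\asymp1/h_n$ and $r_j\asymp(j+1)/\Pi_{j+1}^2$.

The proof of Lemma~\ref{lem:anti} applies unchanged under $\widetilde\pr$. By \eqref{eq:tilde},
$$
\pr(\sigma>k,\,L_k\le k-i)\le Cu_ke^{-\rho i},\qquad 0\le i\le k.
$$
Since also $L_k\le k+\ell$, we obtain
$$
g_k\le Cu_k\sum_{-\ell-2\le i\le k/2+1}e^{-\rho i}q_{k-i}.
$$
Inserting this into the definition of $G_\eps$ gives, for large $n$,
$$
G_\eps(n)/h_n\le C\sup_{n'\ge n/3}\Lambda_{4\eps}(n').
$$
So \eqref{eq:L} implies \eqref{eq:G0}.

Conversely, on the event in \eqref{eq:pos} we have $|L_k-k|\le i_0$ for all $k\ge1$, with some constant integer $i_0$. On this event also $|\xi_{k+1}|/Y_k\to0$ $\widetilde\pr$-a.s., because $S_k$ converges. Hence, for large $l$, the event
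$$
\{L_{l-i_0}\le l,\ L_{l+i_0+1}\ge l+1\}\cap\bigcap_{|k-l|\le i_0}E_k
$$
has $\widetilde\pr$-probability bounded away from zero. By \eqref{eq:tilde} its $\pr$-probability is at least $u_l/C$. On it the non-negative differences $\oF_+(L_k)-\oF_+(L_{k+1})$, $|k-l|\le i_0$, add up to at least $q_l$. Thus $u_lq_l\le C\sum_{|k-l|\le i_0}g_k$, and for large $n$
$$
\Lambda_\eps(n)\le CG_{2\eps}(n+i_0+2)/h_n.
$$
So \eqref{eq:G0} implies \eqref{eq:L}.

It remains to give the example. Let $0<c_+\le1/2$, and start from a law bounded below with $\oF_+(y)=c_+/y-1/(y\log y)$ for large $y$. Put $n_j=4^j$. For large $j$, move all the mass of $\log_A^+\xi$ in $(n_j-n_j/\log n_j,\,n_j]$ to the point $n_j$. Condition \eqref{eq:C} is preserved, and the $j$th move changes $\sum_k\oF_+(k)$ by $O(j^{-2})$. Hence $\pi_n\asymp n^{-c_+}\log n$ and $\Pi_n\asymp n^{1-c_+}\log n$. For $n=n_j$ we have $q_{n-1}\asymp1/(n\log n)$, so
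$$
\Lambda_\eps(n)\ge\Pi_n^2q_{n-1}/\Pi_1^2\asymp n^{1-2c_+}\log n\to\infty.
$$
This completes the proof of (iii).

\section{Proof of Theorem~\ref{thm:ends}}\label{sec:ends}
\subsection{The case $c_+=0$}
By Lemma~\ref{lem:u}, $u_n$ is slowly varying. By \eqref{eq:gf} and the Tauberian theorem, $H_n\sim1/u_n$.

We first find the limit law of $L_n/n$ given $\sigma>n$. Put $m=[\eps n]$. Since $u_m\sim u_n$, we may condition on $\sigma>m$ instead. For $\eta>0$ and large $n$,
$$
\pr(|S_m|>A^{\eta n},\,\sigma>m)\le\pr(|\xi|>(1-a)A^{\eta n})\,U_m\le C\eps u_m/\eta.
$$
The difference $S_n-S_m$ is independent of $\{\sigma>m\}$. As in the proof of Lemma~\ref{lem:conv}, it is governed by its term of largest modulus, and $n^{-1}\log_A^+|S_n-S_m|$ converges in law to
$$
\max\bigl\{0,\ \sup\{y-s:(s,y)\in N_-,\ \eps<s\le1\}\bigr\}.
$$
This variable has distribution function $((w+\eps)/(w+1))^{c_-}$, $w\ge0$. Letting $\eps\to0$, we obtain
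$$
\pr(L_n\le(1+w)n\mid\sigma>n)\to(w/(w+1))^{c_-},\qquad w>0.
$$
By \eqref{eq:vm}, $\pr(L_n\le(1-\eta)n\mid\sigma>n)$ is exponentially small for each $\eta\in(0,1)$. So the limit law is that of $1/B_{1,c_-}$, and \eqref{eq:d} gives
\begin{equation}\label{eq:d0}
d_n\sim u_n\oF_+(n)\,\e B_{1,c_-}^\alpha
=\frac{\Gamma(1+\alpha)\Gamma(1+c_-)}{\Gamma(1+\alpha+c_-)}\,u_n\oF_+(n).
\end{equation}

Next we show that $h_n\sim d_nH_n^2$. This is a renewal theorem of index zero, compare \cite{AB}; monotonicity of $h_n$ allows a short proof. Differentiating $\widehat h=1/(1-\widehat d)$ gives
$$
nh_n=\sum_{k=1}^nkd_kr_{n-k},
$$
with $r_j$ as in Section~\ref{sec:local}. The sums $\sum_{j\le n}r_j\sim H_n^2$ are slowly varying and $d_n$ is regularly varying. So the terms with $k>n/2$ contribute $(1+o(1))nd_nH_n^2$.

For $k\le n/2$ we have $r_{n-k}\le2h_{n/4}H_{n+1}$, while $\sum_{k\le n}kd_k=\sum_{k<n}(u_k-u_n)=o(nu_n)$. Hence
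$$
h_n=(1+o(1))d_nH_n^2+o(h_{n/4}),
$$
and Lemma~\ref{lem:boot} yields $h_n\sim d_nH_n^2$. Finally, \eqref{eq:fact} and Lemma~\ref{lem:V}(c) give $\pr_x(T>n)\sim V(x)h_n$ and $\e_x[T\wedge n]\sim V(x)H_n$. Together with \eqref{eq:d0} and $u_nH_n\to1$, this proves (a).

\subsection{Heavier tails}
We locate the time $\tau_n$ of the minimum from the proof of Lemma~\ref{lem:fact}. Choose $b_n$ with $n\oF(b_n)\to1$. Then $b_n/n\to\infty$. Fix $k$, and let $j_1,\ldots,j_k$ be the indices of the $k$ largest of $|\xi_1|,\ldots,|\xi_n|$, in decreasing order of size.

By point process convergence \cite[Proposition 3.21]{Res}, the ratios $j_i/n$ and the signs of $\xi_{j_i}$ are asymptotically independent. The ratios are uniform in the limit, and each sign is positive with limiting probability $p$. The $k+1$ largest values of $b_n^{-1}\log_A^+|\xi_j|$ have distinct positive limits in law. Hence, with probability tending to $1$,
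$$
|A^{j_i}\xi_{j_i}|>\sum_{j\le n,\ j\notin\{j_1,\ldots,j_i\}}|A^j\xi_j|,\qquad i\le k.
$$

On this event, suppose that $\tau_n\in[l,r]$ and that $j_i$ is the first of $j_1,\ldots,j_k$ to lie in $(l,r]$. Then $\tau_n\in[l,j_i-1]$ if $\xi_{j_i}>0$, and $\tau_n\in[j_i,r]$ otherwise. Start from $[0,n]$ and iterate. Letting $n\to\infty$ and then $k\to\infty$, we see that $\tau_n/n$ converges in law to the point $\tau$ obtained as follows: starting from $[0,1]$, repeatedly cut the current interval at a uniform point and keep the left part with probability $p$. Conditioning on the first cut gives $\e\tau=\frac12\e\tau+\frac12(1-p)$. So $\e\tau_n/n\to1-p$.

We finish as in the converse part of the Dynkin--Lamperti theorem \cite[Section 8.6]{BGT}. Since $\pr(\tau_n=m)=u_mh_{n-m}$,
$$
\sum_{n=0}^\infty\e[\tau_n]s^n=\frac{s\widehat u'(s)}{(1-s)\widehat u(s)},
$$
and therefore $(1-s)\widehat u'(s)/\widehat u(s)\to1-p$ as $s\uparrow1$. So $\widehat u(1-1/t)$ is regularly varying of index $1-p$, and $\widehat h(1-1/t)$ of index $p>0$. The Tauberian theorem and Lemma~\ref{lem:V}(c) now give (b).

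\section{Proof of Theorem~\ref{thm:sub}}\label{sec:sub}
The series $S_\infty=\sum_ja^{j-1}\xi_j$ converges absolutely a.s., and $S_\infty\ne0$ a.s. by Lemma~\ref{lem:anti}. The argument for \eqref{eq:pos} shows that $u_\infty=\pr(\sigma=\infty)>0$. By \eqref{eq:gf} and Lemma~\ref{lem:V}(a), $\e_0T=1/u_\infty$ and $\e_xT=V(x)/u_\infty$.

Each of the two statements in the theorem implies that $\oF_+$ is long-tailed. For $F_+\in\mathcal S^*$ this was recalled in the introduction. If the asymptotic relation holds, then $\pr_x(T>n)/h_n\to V(x)$. On the other hand, by \eqref{eq:fact},
$$
\frac{\pr_x(T>n)}{h_n}\ge\sum_{m\le n}v_m(x)+v_1(x)\Bigl(\frac{h_{n-1}}{h_n}-1\Bigr).
$$
Taking $x$ with $v_1(x)>0$, we get $h_{n-1}\sim h_n$, and hence $\oF_+(n-1)\sim\oF_+(n)$.

So assume that $\oF_+$ is long-tailed. Then $\oF_+(n+\log_A|S_n|)/\oF_+(n)\to1$ a.s. Moreover, $\oF_+(n-k)\le Ce^{\rho k/4}\oF_+(n)$ for $0\le k\le n$, and $1\le Ce^{\rho n/4}\oF_+(n)$. By Lemma~\ref{lem:anti} these ratios are bounded in $L^2$. Thus \eqref{eq:d} gives
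\begin{equation}\label{eq:dsub}
d_n\sim u_\infty\oF_+(n).
\end{equation}

Put $p=\sum_nd_n=1-u_\infty<1$, and let $d^{*k}$ denote convolution powers. In view of \eqref{eq:dsub}, each of the properties $F_+\in\mathcal S^*$ and $d^{*2}_n\sim2pd_n$ is equivalent to
$$
\lim_{N\to\infty}\limsup_{n\to\infty}\frac1{\oF_+(n)}\sum_{k=N}^{n-N}\oF_+(k)\oF_+(n-k)=0.
$$
By \eqref{eq:gf}, $h_n=\sum_{k\ge0}d^{*k}_n$. The theorem of Chover, Ney and Wainger~\cite{CNW} shows that if $d_{n+1}\sim d_n$, $d^{*2}_n\sim2pd_n$ and $p<1$, then this sum is asymptotic to $d_n/(1-p)^2$. So $F_+\in\mathcal S^*$ implies $h_n\sim\oF_+(n)/u_\infty$. Lemma~\ref{lem:V}(c) extends the result to all $x$.

Conversely, the asymptotic relation for $x=0$ and \eqref{eq:dsub} give
$$
\sum_{k\ge1}\frac{d^{*k}_n}{d_n}\to\frac1{(1-p)^2}=\sum_{k\ge1}kp^{k-1}.
$$
Since $d_{n+1}\sim d_n$, we have $\liminf_nd^{*k}_n/d_n\ge kp^{k-1}$ for each $k$. Fatou's lemma, applied to the terms with $k\ne2$, gives $\limsup_nd^{*2}_n/d_n\le2p$. Hence $F_+\in\mathcal S^*$.

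\end{document}
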